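\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}
\newcommand{\minimatrix}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{Question}{Question}

\allowdisplaybreaks
\begin{document}

\title{Partially Isometric Truncated Toeplitz Operators}
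\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A truncated Toeplitz operator is the compression of a multiplication operator to a model space $H^2\ominus\theta H^2$. We determine all such operators that are partial isometries, with no restriction on the inner function $\theta$ or on the symbol. Apart from functions of Clark unitary operators, they are parametrized by symmetric $2\times2$ inner matrices, and each is a corner of a unitary truncated Toeplitz operator on a larger model space. In particular, we describe all partially isometric Toeplitz matrices.
\end{abstract}

\maketitle

\section{Introduction}

This note determines which truncated Toeplitz operators are partial isometries. For Toeplitz operators on the Hardy space the question was answered by Brown and Douglas \cite{BD}: a nonzero Toeplitz operator is a partial isometry exactly when its symbol is an inner function or the conjugate of one. For the truncated operators the problem was recently recorded as open by Babbar, Javed, and Maji \cite{BJM}. We solve it for every inner function and every symbol, bounded or not.

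We need some terminology. Let $m$ be normalized Lebesgue measure on the unit circle $\T$, and let $N^+$ be the Smirnov class of the unit disk $\D$. Unimodular constants count as inner functions, but $\theta$ always denotes a nonconstant inner function.

\begin{Definition}
The \emph{model space} of $\theta$ is $\K_\theta=H^2\ominus\theta H^2$, and $P_\theta$ is the orthogonal projection of $L^2$ onto it. For $\psi\in L^2$ and bounded $f\in\K_\theta$, put $A_\psi f=P_\theta(\psi f)$. If $A_\psi$ extends boundedly to $\K_\theta$, the extension is the \emph{truncated Toeplitz operator} with \emph{symbol} $\psi$.
\end{Definition}

The following facts are in \cite{Sarason}. A function $f\in H^2$ lies in $\K_\theta$ if and only if $C_\theta f=\theta\ol{zf}$ lies in $H^2$. The map $C_\theta$ is a \emph{conjugation} on $\K_\theta$, that is, a conjugate-linear isometric involution. Every truncated Toeplitz operator is complex symmetric, with $T=C_\theta T^*C_\theta$ (see also \cite{GP}). A bounded operator $T$ on $\K_\theta$ is a truncated Toeplitz operator if and only if
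\begin{equation}\label{eq-Shift}
\inner{Tzf,zh}=\inner{Tf,h}\qquad\text{whenever } f,h,zf,zh\in\K_\theta .
\end{equation}
Finally, $A_\psi=0$ if and only if $\psi\in\theta H^2+\ol{\theta H^2}$.

\begin{Definition}
Let $u\not\equiv1$ lie in the closed unit ball of $H^\infty$. Its \emph{Aleksandrov--Clark measure} $\sigma_u$ is the positive measure on $\T$ whose Poisson integral is $\Re\frac{1+u}{1-u}$.
\end{Definition}

Let $\Theta$ be a nonconstant inner function and $\sigma=\sigma_\Theta$. Then $\sigma$ is singular, and $\Theta$ has nontangential limit $1$ at $\sigma$-almost every point. By theorems of Clark \cite{Clark} and Poltoratski \cite{Polt}, each $f\in\K_\Theta$ has nontangential limits $\sigma$-a.e., and passing to these limits is a unitary map of $\K_\Theta$ onto $L^2(\sigma)$. Its inverse is
\begin{equation}\label{eq-Clark}
(Vx)(\lambda)=\big(1-\Theta(\lambda)\big)\int\frac{x(\zeta)\,d\sigma(\zeta)}{1-\lambda\ol\zeta}.
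\end{equation}
For $\gamma\in L^\infty(\sigma)$, let $N^\Theta_\gamma$ be the operator on $\K_\Theta$ that corresponds to multiplication by $\gamma$. By \eqref{eq-Shift} it is a truncated Toeplitz operator. These are the bounded functions of the \emph{Clark unitary operator} $N^\Theta_z$, and they appear in the following theorem of Chalendar and Timotin \cite{CT}.

\begin{Theorem}\label{TheoremUnitary}
A truncated Toeplitz operator on $\K_\theta$ is unitary if and only if it equals $N_\gamma^{\alpha\theta}$ for some $\alpha\in\T$ and some unimodular $\gamma$.
\end{Theorem}

Much less was known in the presence of a kernel. Sedlock \cite{Sedlock} described the idempotent truncated Toeplitz operators, and \cite{BJM} treats the symbols $\ol uv$ in which $u$ and $v$ are inner and $v$ divides $\theta$. Letting $\gamma$ vanish on a set in Theorem \ref{TheoremUnitary} gives further partial isometries, but all of these are normal. The general answer requires a second inner function.

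Let $\phi$ be inner, and put $\Theta=\theta\phi$ and $\sigma=\sigma_\Theta$. Then $\K_\Theta=\K_\theta\oplus\theta\K_\phi$. Since $\K_\Theta$ contains $(\theta-\theta(0))/z$ and $(\phi-\phi(0))/z$, both $\theta$ and $\phi$ have nontangential limits $\sigma$-a.e. These limits are unimodular because their product is $1$. We call $g\in H^2$ \emph{$\phi$-admissible} if
\begin{equation*}
g_*:=\theta\,\ol{\phi g}\in H^2 .
\end{equation*}
In that case $\Theta\ol g=\phi^2g_*\in H^2$, so $g$ belongs to
\begin{equation}\label{eq-Bigger}
\K_{z\Theta}=\K_\Theta\dotplus\mathbb{C}(1-\Theta).
\end{equation}
In particular, $g$ has nontangential limits $\sigma$-a.e.

\begin{Theorem}\label{TheoremMain}
An operator $T$ on $\K_\theta$ is a partially isometric truncated Toeplitz operator if and only if
\begin{equation}\label{eq-Symbol}
T=A_\psi,\qquad \psi=(\theta+\ol\phi)\,\ol g ,
\end{equation}
where $\phi$ is inner, $g$ is $\phi$-admissible, and one of the following holds:\smallskip
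\begin{enumerate}
\item[(i)] $\phi$ is constant and $|g|\in\{0,1\}$ almost everywhere with respect to $\sigma_{\theta\phi}$;\smallskip
\item[(ii)] $\phi$ is nonconstant and $|g|=1$ almost everywhere with respect to $\sigma_{\theta\phi}$.\smallskip
\end{enumerate}
In both cases $T$ is the compression of $N^{\theta\phi}_{\theta\ol g}$ to $\K_\theta$. In case {\rm(ii)} this operator is unitary and maps $gh$ to $\theta h$ for each $h\in\K_\phi$, and
\begin{equation*}
\ker T=g\K_\phi,\qquad \ker T^*=g_*\K_\phi .
\end{equation*}
\end{Theorem}

The proof occupies Section \ref{SectionProof}. A given $A_\chi$ is therefore a partial isometry exactly when $\chi$ agrees with one of the functions \eqref{eq-Symbol} modulo $\theta H^2+\ol{\theta H^2}$. In Section \ref{SectionInner} we solve the constraint in (ii) explicitly.

Our method comes from Garcia and Wogen \cite{GW}, who proved that a partial isometry is complex symmetric if and only if its compression to its initial space is. Their main step uses the defect operator to complete a complex symmetric contraction to a conjugation $Q$ on a larger space. We apply this completion to $T$ itself, which produces a mirror image $Q\K_\theta$ of the model space. The relation \eqref{eq-Shift} then says that multiplication by $z$ and its mirror image fit together into one isometry. When $T$ is not of type (i), a $Q$-symmetric unitary extension of this isometry turns out to be the Clark unitary operator of a larger inner function $\theta\phi$. Encoding a Toeplitz or Hankel relation in an isometry and then extending it is a classical device \cite{AAK}.

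\begin{Corollary}
Let $T$ be an operator on $\K_\theta$ that is not a bounded function of a Clark unitary operator. Then $T$ is a partially isometric truncated Toeplitz operator if and only if, for some nonconstant inner $\phi$, there is a unitary truncated Toeplitz operator on $\K_{\theta\phi}=\K_\theta\oplus\theta\K_\phi$ of the form
\begin{equation*}
\minimatrix{T}{X}{Y}{0}.
\end{equation*}
\end{Corollary}

\begin{proof}
Necessity follows from case (ii) of Theorem \ref{TheoremMain}, because the adjoint of $N^{\theta\phi}_{\theta\ol g}$ maps $\theta\K_\phi$ into $\K_\theta$. Conversely, the corner $T$ inherits \eqref{eq-Shift}. Since $YY^*=I$, the operator $T^*T=I-Y^*Y$ is a projection.
\end{proof}

An $n\times n$ Toeplitz matrix $[t_{j-k}]$ is called an \emph{$\alpha$-circulant} if $t_{j-n}=\alpha t_j$ for $0<j<n$.

\begin{Corollary}\label{CorollaryMatrix}
An $n\times n$ Toeplitz matrix $[t_{j-k}]$ is a partial isometry if and only if one of the following holds:\smallskip
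\begin{enumerate}
\item[(i)] It is an $\alpha$-circulant with $|\alpha|=1$, and its nonzero eigenvalues are unimodular.\smallskip
\item[(ii)] For some $d$ with $1\leq d\leq n$, the $t_j$ with $|j|<n$ are Fourier coefficients of
\begin{equation*}
z^n\,\ol{pq}+\ol{pq^\#},\qquad q^\#(z)=z^d\,\ol{q(1/\ol z)} .
\end{equation*}
Here $p$ and $q$ are polynomials with $\deg p\leq n-d$ and $\deg q\leq d$, the polynomial $q$ has no zeros in $\ol\D$, and $|pq|=1$ at the $n+d$ roots of $z^nq^\#=q$.\smallskip
\end{enumerate}
In case {\rm(ii)} the kernel is spanned by $p,zp,\dots,z^{d-1}p$.
\end{Corollary}

\begin{proof}
Take $\theta=z^n$. For constant $\phi$, the operators $N_\gamma^{\theta\phi}$ are the $\ol\phi$-circulants, and their eigenvalues are the values of $\gamma$. In case (ii) of Theorem \ref{TheoremMain}, the space $\K_\phi$ has dimension $d=\dim\ker T$. Hence $\phi=q^\#/q$ with $q$ as above, and $\sigma_{\theta\phi}$ consists of atoms at the roots of $z^nq^\#=q$. Writing $g=pq$ with $p\in H^2$, we get $g_*=z^{n-d}\,\ol p\,q$. So $g$ is admissible exactly when $p$ is a polynomial of degree at most $n-d$.
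\end{proof}

Reversing the order of the rows gives the partially isometric Hankel matrices as well.

The proof also yields a formula for the norm of an arbitrary truncated Toeplitz operator. Such an operator need not have a bounded symbol \cite{BCFMT}, although it can always be represented by a measure \cite{BBK}. The next theorem gives a representation of the latter kind with no loss in the constant.

\begin{Theorem}\label{TheoremNorm}
If $T$ is a truncated Toeplitz operator on $\K_\theta$, then
\begin{equation*}
\norm{T}=\inf\Big\{\norm{\gamma}_{L^\infty(\sigma_{\theta\phi})}:\ \text{$\phi$ is inner and } T=P_\theta N_\gamma^{\theta\phi}\big|_{\K_\theta}\Big\}.
\end{equation*}
The infimum is attained if $\theta$ is a finite Blaschke product.
\end{Theorem}

\begin{proof}
Compression does not increase norms. For the reverse inequality, suppose $T\neq0$ and apply Lemma \ref{LemmaDilation} below to $T/t$ with $t>\norm{T}$. In finite dimensions we may take $t=\norm{T}$.
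\end{proof}

\section{Partial isometries and symmetric inner matrices}\label{SectionInner}

A matrix with entries in $H^\infty$ is \emph{inner} if it is unitary almost everywhere on $\T$. Symmetric $2\times2$ inner matrices occur in \cite{CFT} as characteristic functions of complex symmetric contractions. They also parametrize case (ii) of Theorem \ref{TheoremMain}. The formula for $g$ below is the Hitt--Sarason form of an isometric multiplier of $\K_\phi$ \cite{Hitt,SarasonNearly}. What singles out the partial isometries is the symmetry of the matrix.

\begin{Theorem}\label{TheoremInner}
Let $\phi$ be a nonconstant inner function. A function $g$ is $\phi$-admissible and unimodular $\sigma_{\theta\phi}$-a.e.\ if and only if there is an inner matrix $\left(\begin{smallmatrix}b&a\\a&c\end{smallmatrix}\right)$ such that $\sigma_{a\phi}$ is absolutely continuous and
\begin{equation}\label{eq-Cascade}
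\theta=a+\frac{bc\,\phi}{1-a\phi},\qquad g=\frac{b}{1-a\phi}.
\end{equation}
The symbol \eqref{eq-Symbol} is then
\begin{equation}\label{eq-SymbolInner}
\psi=\frac{c\,\phi}{1-a\phi}+\ol{\left(\frac{b\,\phi}{1-a\phi}\right)} .
\end{equation}
\end{Theorem}

\begin{proof}
Put $\Theta=\theta\phi$ and $\sigma=\sigma_\Theta$, and write $\Poi$ for the Poisson integral. Let $g$ be admissible. Fix $\lambda\in\D$ and set $\kappa=g(\lambda)/(1-\Theta(\lambda))$. The function $G=g-\kappa(1-\Theta)$ lies in $\K_{z\Theta}$ and vanishes at $\lambda$, so $G/(z-\lambda)\in\K_\Theta$. Its norms in $L^2(\sigma)$ and $L^2(m)$ agree, which means that $\Poi[|g|^2\sigma](\lambda)=\Poi[|G|^2m](\lambda)$. Expanding $|G|^2$ and using $\Theta\ol g=\phi^2g_*$, we obtain
\begin{equation*}
\Poi[|g|^2\sigma]=\Poi[|g|^2m]+2\Re\frac{\phi^2gg_*}{1-\Theta}.
\end{equation*}
Compare this with $\Poi[\sigma]=\Re\frac{1+\Theta}{1-\Theta}$. It follows that $|g|=1$ $\sigma$-a.e.\ if and only if
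\begin{equation}\label{eq-Herglotz}
\Re(1+2\phi E)=\Poi[|g|^2m]\ \text{ in }\D,\qquad\text{where } E=\frac{\theta-\phi gg_*}{1-\Theta}\in N^+ .
\end{equation}

Suppose that \eqref{eq-Herglotz} holds. Then $1/(1+\phi E)$ is bounded, and we define
\begin{equation*}
a=\frac{E}{1+\phi E},\qquad b=\frac{g}{1+\phi E},\qquad c=\frac{g_*}{1+\phi E}.
\end{equation*}
These functions lie in $N^+$, and $1+2\phi E=(1+a\phi)/(1-a\phi)$. Hence $|a|\leq1$ and $\sigma_{a\phi}=|g|^2m$. Comparing densities gives $|b|^2=|c|^2=1-|a|^2$ on $\T$. We also have $E=\theta(1-|g|^2)/(1-\Theta)$ on $\T$, so that $\ol E=-\ol\theta\phi E$. Since $\ol{g_*}=\ol\theta\phi g$, it follows that $g\ol E+E\,\ol{g_*}=0$, that is, $b\ol a+a\ol c=0$. Thus the matrix is inner. Substituting $E=a/(1-a\phi)$ into the definition of $E$ and solving for $\theta$ gives \eqref{eq-Cascade}.

Conversely, take an inner matrix as in the statement and let $\Delta=bc-a^2$. Unitarity gives $c=\Delta\ol b$ and $a=-\Delta\ol a$ on $\T$, so
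\begin{equation}\label{eq-ThetaInner}
\theta=\frac{a+\Delta\phi}{1-a\phi}=\Delta\phi\,\frac{\ol{1-a\phi}}{1-a\phi}.
\end{equation}
The function $|g|^2=(1-|a|^2)/|1-a\phi|^2$ is the density of $\sigma_{a\phi}$. Since $1-a\phi$ is outer, $g\in H^2$. By \eqref{eq-ThetaInner} we have $g_*=c/(1-a\phi)$, which lies in $H^2$ for the same reason. Now \eqref{eq-Cascade} gives $E=a/(1-a\phi)$. Therefore $\Re(1+2\phi E)=\Poi[\sigma_{a\phi}]=\Poi[|g|^2m]$, which is \eqref{eq-Herglotz}. Finally, $\psi=\phi g_*+\ol{\phi g}$, and this is \eqref{eq-SymbolInner}.
\end{proof}

By \eqref{eq-ThetaInner}, the first formula in \eqref{eq-Cascade} always defines an inner function. We may therefore choose the matrix and $\phi$ first and let them determine $\theta$. The only restriction is that $\sigma_{a\phi}$ be absolutely continuous, and this is automatic when $\norm{a}_\infty<1$.

\begin{Example}
Take $a=0$. For every factorization $\theta=bc\phi$ into inner functions with $\phi$ nonconstant, the operator $A_{c\phi+\ol{b\phi}}$ is a partial isometry with kernel $b\K_\phi$. The choice $c=1$ recovers the familiar fact that $A_\phi$ is a partial isometry when $\phi$ divides $\theta$.
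\end{Example}

\begin{Example}
Let $u,v,\phi$ be inner with $\phi$ nonconstant, and let $s\neq t$ be positive numbers with $s+t=1$. Conjugating $\operatorname{diag}(u,v)$ by a rotation gives a symmetric inner matrix with
\begin{equation*}
a=\sqrt{st}\,(u-v),\qquad b=su+tv,\qquad c=tu+sv .
\end{equation*}
Here $\norm{a}_\infty<1$. Hence \eqref{eq-SymbolInner} is a bounded symbol of a partial isometry on $\K_\theta$, where $\theta=(a+uv\phi)/(1-a\phi)$.
\end{Example}

\begin{Example}
Let $\theta=z^3$, $\phi=-z$, and $g=(z^2-1)/\sqrt2$. Then $|g|=1$ at the four roots of $z^4=-1$. The partial isometry and its unitary dilation are
\begin{equation*}
\frac1{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}
\qquad\text{and}\qquad
\frac1{\sqrt2}\begin{pmatrix}0&1&0&-1\\1&0&1&0\\0&1&0&1\\-1&0&1&0\end{pmatrix}.
\end{equation*}
The first matrix is self-adjoint, but it is not an $\alpha$-circulant for any $\alpha$. The corresponding inner matrix has $a=z/(2-z^2)$ and $b=c=\sqrt2\,(z^2-1)/(2-z^2)$.
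\end{Example}

The symbol \eqref{eq-SymbolInner} is bounded whenever $1-a\phi$ is bounded away from zero. On the other hand, there are rank-one truncated Toeplitz operators with no bounded symbol \cite{BCFMT}, and after normalization these are partial isometries. We leave the following question open.

\begin{Question}
For which $a,b,c,\phi$ does the operator defined by \eqref{eq-SymbolInner} have a bounded symbol?
\end{Question}

\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProof}

Write $\K=\K_\theta$, $C=C_\theta$, and $\dom=\{f\in\K:zf\in\K\}$. With $\theta_0=\theta(0)$, put
\begin{equation*}
k=1-\ol{\theta_0}\theta,\qquad \widetilde k=\frac{\theta-\theta_0}{z},\qquad \rho=1-|\theta_0|^2=\|k\|^2=\|\widetilde k\|^2 .
\end{equation*}
Then $\dom=\K\ominus\mathbb{C}\widetilde k$ and $z\dom=\K\ominus\mathbb{C}k$. If $P_+$ is the Riesz projection, the formula $P_\theta=P_+-\theta P_+\ol\theta$ shows that
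\begin{equation}\label{eq-Escape}
\norm{P_\theta(z^nw)}\to0\quad\text{as } n\to\pm\infty,\qquad w\in L^2 .
\end{equation}
We also use the standard facts that Cauchy transforms of measures lie in $N^+$ and that $\theta N^+\cap H^2=\theta H^2$.

There are four lemmas. The first collects what we take from \cite{GW}.

\begin{Lemma}\label{LemmaGW}
{\rm(i)} Let $T=CT^*C$ be a contraction on $\K$, let $B=(I-TT^*)^{1/2}$, and let $\Y$ be the closure of $\ran B$. Then
\begin{equation}\label{eq-Q}
Q=\minimatrix{T^*C}{CB}{BC}{-TC}
\end{equation}
is a conjugation on $\K\oplus\Y$.

{\rm(ii)} Let $Q$ be a conjugation on a Hilbert space. Let $Z$ be a linear isometry defined on a linear manifold $\mathcal E$, and suppose that $QZ$ is an involution of $\mathcal E$. Then $Z$ extends to a unitary operator $U$ with $QUQ=U^*$.
\end{Lemma}

\begin{proof}
The operator \eqref{eq-Q} is the conjugation constructed in the proof of \cite[Thm.~2]{GW}, with $T^*$ in the role of the compression $A$. Part (ii) is the argument of \cite[Thm.~3]{GW}. Extend $QZ$ by continuity to $\ol{\mathcal E}$, add any conjugation on $\mathcal E^\perp$ to obtain a conjugation $Q'$ on the whole space, and put $U=QQ'$.
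\end{proof}

Part (ii) of the next lemma is essentially known from the work of Chumakin \cite{Chumakin} and Aleksandrov \cite{Aleksandrov}. We prove it in the form that we need.

\begin{Lemma}\label{LemmaExtension}
Let $U$ be a unitary operator on a Hilbert space $\h\supseteq\K$ such that $Uf=zf$ for $f\in\dom$. Let $P$ be the orthogonal projection onto $\K$, and let $\h_0$ be the smallest reducing subspace of $U$ that contains $\K$.\smallskip
\begin{enumerate}
\item[(i)] If $x$ lies in the absolutely continuous subspace of $U$, then $PU^nx\to0$ as $n\to\pm\infty$.\smallskip
\item[(ii)] If $U$ is singular, there are an inner function $\phi$ and a unitary map of $\h_0$ onto $\K_{\theta\phi}$ that is the identity on $\K$ and carries $U|_{\h_0}$ to $N_z^{\theta\phi}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The rule $\iota(f+zh)=f+Uh$ defines a linear map from $\K+z\K$ to $\h_0$, since $f+zh=0$ forces $h\in\dom$. Its domain contains $1=(k+\ol{\theta_0}z\widetilde k)/\rho$ and $\theta=z\widetilde k+\theta_0$. Put $e=\iota(1)$ and $e'=\iota(\theta)$.

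The reproducing kernel $k_\lambda$ of $\K$ satisfies $(1-\ol\lambda z)k_\lambda=1-\ol{\theta(\lambda)}\theta$. Applying $\iota$ gives $k_\lambda=(I-\ol\lambda U)^{-1}(e-\ol{\theta(\lambda)}e')$. Hence, for $x\in\h$,
\begin{equation*}
(Px)(\lambda)=\inner{(I-\lambda U^*)^{-1}x,e}-\theta(\lambda)\inner{(I-\lambda U^*)^{-1}x,e'} .
\end{equation*}
Both inner products are Cauchy transforms. Denote the first by $F_x(\lambda)$. It is the Cauchy transform of the spectral measure $\mu_{x,e}$ of $U$, and
\begin{equation}\label{eq-Congruence}
Px-F_x\in\theta N^+ .
\end{equation}

(i) The vectors $x$ for which $\mu_{x,e}=wm$ with $w$ bounded are dense in the absolutely continuous subspace, as one sees by applying spectral projections. For such $x$ we have $F_{U^nx}=P_+(z^nw)\in H^2$. Then \eqref{eq-Congruence} gives $PU^nx=P_\theta(z^nw)$, which tends to $0$ by \eqref{eq-Escape}.

(ii) If $x\perp U^ne$ for all integers $n$, then $F_x=0$, so $Px\in\K\cap\theta N^+=\{0\}$. Thus $e$ generates $\h_0$. We may identify $\h_0$ with $L^2(\sigma)$, where $\sigma=\mu_{e,e}$, so that $e=1$ and $U$ is multiplication by $z$.

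The vector $\rho e=k+\ol{\theta_0}U\widetilde k$ is orthogonal to $z\dom=U\dom$. Hence $Pe=\kappa k$ for some scalar $\kappa$. Expanding $\norm{\rho e-k}^2=|\theta_0|^2\rho$ yields $2\Re\kappa-\norm{e}^2=1$. Now consider
\begin{equation*}
H=2F_e-\norm{e}^2-2i\Im\kappa .
\end{equation*}
Its real part is the Poisson integral of the singular measure $\sigma$, so $\Theta=(H-1)/(H+1)$ is inner and $\sigma=\sigma_\Theta$. By \eqref{eq-Congruence}, $H-1=2(F_e-\kappa)\in\theta N^+$. Since $1/(H+1)$ is bounded, $\Theta=\theta\phi$ with $\phi$ inner.

The unitary map \eqref{eq-Clark} sends $x\in\h_0$ to $Vx=(1-\Theta)F_x$. For $f\in\K$, relation \eqref{eq-Congruence} gives $Vf-f\in\theta H^2$. As $f\perp\theta H^2$ and $\norm{Vf}=\norm{f}$, we conclude that $Vf=f$.
\end{proof}

In what follows $\Theta=\theta\phi$ and $\sigma=\sigma_\Theta$. The identities
\begin{equation}\label{eq-Boundary}
Cf=\theta\,\ol{zf}\quad(f\in\K),\qquad \theta\,C_\phi h=\ol{zh}\quad(h\in\K_\phi)
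\end{equation}
hold $\sigma$-a.e. Indeed, they are immediate for reproducing kernels, whose span is dense.

\begin{Lemma}\label{LemmaSymbol}
Let $g\in\K_{z\Theta}$ have boundary values in $L^\infty(\sigma)$. Then the compression of $N^\Theta_{\theta\ol g}$ to $\K$ is $A_{(\theta+\ol\phi)\ol g}$.
\end{Lemma}

\begin{proof}
Let $f,h\in\K$ be bounded and put $G=zf\,Ch$. Then $G=\theta f\ol h$ both $m$-a.e.\ and $\sigma$-a.e. Since $\theta^2\,\ol{zG}=h\,Cf\in H^2$, we have $G\in\K_{\theta^2}\subseteq\K_{\Theta^2}$. Write $G=G_1+\Theta G_2$ with $G_1,G_2\in\K_\Theta$. By \eqref{eq-Bigger}, we may also write $g=g_1+\kappa(1-\Theta)$ with $g_1\in\K_\Theta$. Because $\Theta=1$ $\sigma$-a.e.,
\begin{equation*}
\int\theta\ol g\,f\ol h\,d\sigma=\inner{G_1+G_2,g_1}=\inner{G,(1+\Theta)g_1}.
\end{equation*}
Now $G$ is orthogonal to both $1$ and $\Theta^2$, so we may replace $g_1$ by $g$ on the right. The result is $\int(\theta+\ol\phi)\ol g\,f\ol h\,dm$.
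\end{proof}

\begin{Lemma}\label{LemmaDilation}
Let $T$ be a truncated Toeplitz operator on $\K$ such that $\norm{T}\leq1$ and $I-TT^*$ has closed range. Then $T$ is the compression of $N_\gamma^{\theta\phi}$ to $\K$ for some inner $\phi$ and some $\gamma$ with $\norm{\gamma}_{L^\infty(\sigma)}\leq1$.
\end{Lemma}

\begin{proof}
Let $Q$ be the conjugation \eqref{eq-Q} on $\h=\K\oplus\Y$. Its upper left entry is $T^*C=CT$, so
\begin{equation}\label{eq-Corner}
\inner{Tf,h}=\inner{Ch,Qf},\qquad f,h\in\K .
\end{equation}
On $\mathcal E=\dom+Q(z\dom)$ we wish to define
\begin{equation*}
Z(f+Qzh)=zf+Qh,\qquad f,h\in\dom .
\end{equation*}
For $f\in\dom$ we have $Cf=z\,C(zf)$. Hence \eqref{eq-Corner} and \eqref{eq-Shift} give
\begin{equation*}
\inner{f,Qzh}=\inner{Tzh,Cf}=\inner{Th,C(zf)}=\inner{zf,Qh}.
\end{equation*}
It follows that $\norm{f+Qzh}=\norm{zf+Qh}$, so $Z$ is a well-defined linear isometry. Moreover, $QZ(f+Qzh)=h+Qzf$, so $QZ$ is an involution of $\mathcal E$. By Lemma \ref{LemmaGW} there is a unitary operator $U$ on $\h$ with
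\begin{equation*}
Uf=zf\quad(f\in\dom),\qquad QUQ=U^* .
\end{equation*}

We show next that $U$ is singular. Since $B$ has closed range, $\h=\K+Q\K$. By the open mapping theorem, there is a constant $M$ such that
\begin{equation*}
\norm{x}\leq M\big(\norm{Px}+\norm{PQx}\big),\qquad x\in\h .
\end{equation*}
The relation $QUQ=U^*$ implies that $Q$ commutes with the spectral projections of $U$. So if $x$ lies in the absolutely continuous subspace, then $Qx$ does too. Lemma \ref{LemmaExtension}(i) now gives
\begin{equation*}
\norm{x}=\norm{U^nx}\leq M\big(\norm{PU^nx}+\norm{PU^{-n}Qx}\big)\to0 .
\end{equation*}

By Lemma \ref{LemmaExtension}(ii) we may identify $\h_0$ with $\K_\Theta$, and hence with $L^2(\sigma)$, where $\Theta=\theta\phi$. Let $P_0$ be the orthogonal projection of $\h$ onto $\h_0$. The map $x\mapsto\ol{P_0Qx}$ is a linear contraction on $L^2(\sigma)$ that commutes with multiplication by $z$. Therefore
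\begin{equation}\label{eq-Eta}
P_0Qx=\eta\,\ol x,\qquad x\in\h_0,
\end{equation}
for some $\eta$ with $|\eta|\leq1$. Put $\gamma=\theta\,\ol{z\eta}$. By \eqref{eq-Corner} and \eqref{eq-Boundary}, $\inner{Tf,h}=\int\gamma f\ol h\,d\sigma$ for all $f,h\in\K$.
\end{proof}

We can now prove the two implications of Theorem \ref{TheoremMain}.\medskip

\noindent$(\Leftarrow)$ Let $\phi$ and $g$ satisfy (i) or (ii), and put $N=N^\Theta_{\theta\ol g}$. By Lemma \ref{LemmaSymbol}, the operator $T$ in \eqref{eq-Symbol} is the compression of $N$ to $\K$. In case (i) we have $\K_\Theta=\K$, so $T=N$ is a partial isometry.

In case (ii) the operator $N$ is unitary. If $h\in\K_\phi$ is bounded, then $gh\in H^2$ and $\theta\,\ol{zgh}=g_*\,C_\phi h\in H^2$, so $gh\in\K$. Comparing boundary values $\sigma$-a.e.\ shows that $N^*(\theta h)=gh$. Norm convergence in $H^2$ implies pointwise convergence in $\D$, so these conclusions extend to all $h\in\K_\phi$.

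Thus $g\K_\phi$ is a closed subspace of $\K$ which $N$ maps onto $\theta\K_\phi=\K_\Theta\ominus\K$. Being unitary, $N$ maps $\K\ominus g\K_\phi$ into $\K$. Hence $T$ vanishes on $g\K_\phi$ and is isometric on $\K\ominus g\K_\phi$. Finally, $\ker T^*=C(\ker T)=g_*\K_\phi$.\medskip

\noindent$(\Rightarrow)$ Let $T$ be a partially isometric truncated Toeplitz operator. Then $I-TT^*$ is a projection, so Lemma \ref{LemmaDilation} applies, and we keep the notation of its proof. By Lemma \ref{LemmaSymbol}, it suffices to show that $\theta\ol\gamma$ is the boundary function of an admissible $g$ satisfying (i) or (ii).

If $\h_0=\K$, then $\phi$ is constant and $T=N_\gamma^\Theta$, so $|\gamma|\in\{0,1\}$. The function $g\in\K$ with boundary values $\theta\ol\gamma$ is admissible, and (i) holds.

Assume from now on that $\h_0\neq\K$, so that $\phi$ is nonconstant. Here $\Y=\ker T^*$ and $C\Y=\ker T$. The lower right entry of \eqref{eq-Q} therefore vanishes, that is,
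\begin{equation}\label{eq-Mirror}
Q\Y\subseteq\K .
\end{equation}
The rest of the argument consists of three claims.\medskip

\noindent\textbf{Claim 1}: If $f\in\K$ and $Uf\in\K$, then $f\in\dom$.

\begin{proof}[Proof of Claim 1]
Otherwise $\K=\dom+\mathbb{C}f$, so $U\K\subseteq\K$. Since $U\K$ properly contains the hyperplane $z\dom$ of $\K$, we get $U\K=\K$. Then $\K$ reduces $U$, which contradicts $\h_0\neq\K$.
\end{proof}

\noindent\textbf{Claim 2}: $\h_0=\h$.

\begin{proof}[Proof of Claim 2]
The subspace $\mathcal X=\h\ominus\h_0$ reduces $U$ and lies in $\Y$. Hence $Q\mathcal X$ reduces $U$, and it lies in $\K$ by \eqref{eq-Mirror}. If $f\in Q\mathcal X$, then Claim 1 shows that $z^nf=U^nf\in\K$ for all $n\geq0$. By \eqref{eq-Escape}, $f=0$.
\end{proof}

It follows that $\Y=\theta\K_\phi$ and that \eqref{eq-Eta} describes $Q$ itself, so $|\eta|=|\gamma|=1$. By \eqref{eq-Mirror}, the formula $Lh=Q(\theta\,C_\phi h)$ defines a linear isometry $L:\K_\phi\to\K$. By \eqref{eq-Boundary},
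\begin{equation}\label{eq-L}
Lh=\eta zh=\theta\ol\gamma\,h\qquad\text{$\sigma$-a.e.}
\end{equation}
The function $h_0=1-\ol{\phi(0)}\phi$ belongs to $\K_\phi$ and is invertible in $H^\infty$. Define $g=(Lh_0)/h_0\in H^2$.\medskip

\noindent\textbf{Claim 3}: $Lh=gh$ in $\D$ for every $h\in\K_\phi$.

\begin{proof}[Proof of Claim 3]
Fix $\lambda\in\D$. The function $h-(h(\lambda)/h_0(\lambda))h_0$ lies in $\K_\phi$ and vanishes at $\lambda$. It therefore equals $(z-\lambda)h_1$, where both $h_1$ and $zh_1$ lie in $\K_\phi$. By \eqref{eq-L} we have $ULh_1=L(zh_1)\in\K$. Claim 1 gives $Lh_1\in\dom$, so $L(zh_1)=zLh_1$ as analytic functions. Hence $L((z-\lambda)h_1)$ vanishes at $\lambda$, which says that $(Lh)(\lambda)=g(\lambda)h(\lambda)$.
\end{proof}

In particular, $g\,C_\phi h_0\in\K$. Applying $C$ gives $\theta\,\ol{\phi g}\,h_0\in H^2$, so $g$ is $\phi$-admissible. Taking $h=h_0$ in \eqref{eq-L} shows that $g=\theta\ol\gamma$ $\sigma$-a.e. Since $\gamma$ is unimodular, (ii) holds, and Theorem \ref{TheoremMain} is proved.\qed

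\end{document}
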